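\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\title{Topological classification of manifolds modeled on LF-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46A13, 46T10, 54H11, 57N20, 58D05}
\keywords{LF-space, LF-manifold, open embedding, homotopy classification, factor theorem, small box product, homeomorphism group, the Whitney topology.}

\newcommand{\IR}{\mathbb R}
\newcommand{\IN}{\mathbb N}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\N}{\mathcal N}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\e}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tint}{\operatorname{int}}
\newcommand{\cbox}{\boxdot}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
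\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{abstract}
Let $E$ be an LF-space which is neither metrizable nor homeomorphic to $\IR^\infty$, for instance $l_2\times\IR^\infty$. We prove that every connected $E$-manifold is homeomorphic to an open subset of $E$, and that every homotopy equivalence between $E$-manifolds is homotopic to a homeomorphism. We also prove the analogue of Toru\'nczyk's factor theorem: if $X$ is a retract of an open subset of $E$, then $X\times E$ is an $E$-manifold. As applications, we confirm the conjecture of Banakh and Repov\v s on small box products, and show that the group of compactly supported homeomorphisms of a non-compact separable Hilbert cube manifold is homeomorphic to an open subset of $l_2\times\IR^\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Function spaces with the Whitney topology lead to manifolds with non-metrizable models. Banakh, Mine, Sakai and Yagasaki \cite{BMSY2} showed that the group $C_c(X,G)$ of compactly supported maps is an $(l_2\times\IR^\infty)$-manifold when $X$ is a non-compact, non-discrete, locally compact Polish space and $G$ is a non-discrete Polish ANR group. In \cite{BMSY1} they obtained such results for homeomorphism groups of surfaces and for diffeomorphism groups. For Hilbert manifolds, a local statement of this kind reduces the topological type to the homotopy type. The purpose of this article is to establish the corresponding theory for all LF-spaces.

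By an {\em LF-space} we mean the locally convex direct limit of a tower of Fr\'echet spaces, each a subspace of the next. An {\em $E$-manifold} is a paracompact space locally homeomorphic to $E$, and an {\em LF-manifold} is an $E$-manifold for some LF-space $E$. By Mankiewicz \cite{Man}, an LF-space is homeomorphic to ($\approx$) a Hilbert space, to $\IR^\infty=\varinjlim\IR^n$, or to the small box product $\cbox_{n\in\IN}H_n$ of infinite-dimensional Hilbert spaces. In the last case we call it {\em large}. The separable large LF-spaces, such as the space of test functions on $\IR^n$, are homeomorphic to $l_2\times\IR^\infty$.

The open embedding and classification theorems are due to Henderson and Schori \cite{Hen,HS} for infinite-dimensional Hilbert spaces and to Heisey \cite{Hei} for $\IR^\infty$. For large LF-spaces, Mine and Sakai \cite{MS1,MS2} determined the structure of {\em open subsets}. Whether these exhaust the connected manifolds remained unknown, even for $l_2\times\IR^\infty$. The absence of an open embedding theorem is pointed out in both \cite{BR} and \cite{BMRSY}. Our first theorem settles all the remaining cases.

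\begin{theorem}\label{thm_class}
Let $E$ be a large LF-space and let $M$ and $N$ be $E$-manifolds.
\begin{enumerate}
\item If $M$ is connected, or more generally $\dens M\le\dens E$, then $M$ is homeomorphic to an open subset of $E$.
\item $M\approx|K|\times E$ for some simplicial complex $K$ with the metric topology. In particular, $M\times E\approx M$.
\item Every homotopy equivalence $M\to N$ is homotopic to a homeomorphism.
\end{enumerate}
\end{theorem}

Next we consider how to recognize these manifolds. Call a space $X$ a {\em local $E$-retract} if each point has an open neighborhood homeomorphic to a retract of an open subset of $E$. Equivalently, each point has an open neighborhood which embeds in $E$ as a closed set and is an absolute neighborhood extensor for stratifiable spaces. For a Hilbert space $E$, the first part of the next theorem is Toru\'nczyk's factor theorem \cite{Tor1}.

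\begin{theorem}\label{thm_factor}
Let $E$ be a large LF-space and $X$ a paracompact space.
\begin{enumerate}
\item $X\times E$ is an $E$-manifold if and only if $X$ is a local $E$-retract. Moreover, $X\times E\approx E$ if and only if $X$ is homeomorphic to a retract of $E$.
\item $X$ is an $E$-manifold if and only if $X$ is a local $E$-retract and each point has an open neighborhood homeomorphic to $Y\times E$ for some space $Y$.
\end{enumerate}
\end{theorem}

The closest earlier criteria are those of Banakh and Repov\v s \cite{BR}. They require a presentation of the space as the uniform direct limit of a locally complemented tower, whereas the conditions above involve only the topology of $X$. In \cite[Conjecture 1.4]{BR} the second assertion of the following theorem was proposed. It was proved there under the additional hypothesis that, for infinitely many $n$, either the base point of $X_n$ is a strong $Z$-point, or it is non-isolated and $X_n$ is locally compact.

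\begin{theorem}\label{thm_box}
Let $X_n$ $(n\in\IN)$ be pointed spaces. If each product $X_1\times\dots\times X_n$ is a manifold modeled on a Hilbert space, then $\cbox_{n\in\IN}X_n$ is an LF-manifold. If each of these products is homeomorphic to (an open subset of) a Hilbert space, then $\cbox_{n\in\IN}X_n$ is homeomorphic to (an open subset of) an LF-space.
\end{theorem}

Finally, let $\HH(M)$ be the homeomorphism group of $M$ with the Whitney topology, $\HH_c(M)$ the subgroup of homeomorphisms with compact support, and $Q$ the Hilbert cube.

\begin{theorem}\label{thm_homeo}
Let $M$ be a non-compact $\sigma$-compact space. Then $\HH_c(M)$ is homeomorphic to an open subset of $l_2\times\IR^\infty$ in each of the following cases:
\begin{enumerate}
\item $M$ is a $Q$-manifold;
\item $M$ is an $n$-manifold without boundary, $n\ge1$, and $\HH(N)$ is an ANR for every compact $n$-manifold $N$, possibly with boundary.
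\end{enumerate}
\end{theorem}

In \cite{BMSY1} it is conjectured that $\HH_c(M)$ is an $(l_2\times\IR^\infty)$-manifold for non-compact $n$-manifolds, and the case $n=2$ is proved. Part (2) reduces this assertion, for manifolds without boundary, to the classical Homeomorphism Group Problem, which is not solved here.

The proof of Theorem~\ref{thm_class} rests on the observation that $E\times\{0\}$ has a one-dimensional collar in $E\times E$. This allows us to combine Klee's trick \cite{Kle}, Brown's collaring theorem \cite{Bro}, the method of Anderson and Schori \cite{AS} and Stallings' invertible cobordisms \cite{Sta}. Theorem~\ref{thm_factor} is proved by an infinite repetition, as in \cite{Tor1}. The main difficulty there is continuity in the box topology, and for this we introduce tame maps.

%%%%%%%%%%%%%%

\section{Small box products and tame maps}

\subsection{Known results}

Spaces are Hausdorff and maps are continuous. We put $I=[0,1]$ and $J=[0,\infty)$, with base point $0$. For pointed spaces $(X_n,*_n)$, the {\em small box product} $\cbox_{n\in\IN}X_n$ consists of the sequences with $x_n=*_n$ for almost all $n$, and its topology is generated by arbitrary products of open sets. When all factors equal $X$ we write $\cbox^\IN X$. Let $I^\infty=\cbox^\IN I$ and $J^\infty=\cbox^\IN J$.

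From now on $E=\cbox_{n\in\IN}H_n$, where the $H_n$ are infinite-dimensional Hilbert spaces of non-decreasing density. Every large LF-space is homeomorphic to such a space.

Small box products of metrizable spaces are stratifiable \cite{Dou}. Stratifiability passes to subspaces and finite products, a paracompact locally stratifiable space is stratifiable, and stratifiable spaces are paracompact and perfectly normal \cite{Ced}. In particular, $E$-manifolds are stratifiable. By Borges' theorem \cite{Bor}, a map from a closed subset of a stratifiable space into a locally convex space extends over the whole space. We often use that an open cover of a paracompact space has an open refinement which is both locally finite and $\sigma$-discrete.

A closed set $A\subset Y$ is a ({\em strong}) {\em $Z$-set} if for each open cover $\V$ of $Y$ there is a map $f:Y\to Y$, $\V$-close to the identity, such that (the closure of) $f(Y)$ misses $A$. We need the following facts about an infinite-dimensional Hilbert space $H$ (see \cite{BP,Sak2,Tor1,Tor2}).
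\begin{itemize}
\item[(H1)] If $Y$ is a completely metrizable ANR whose components have density at most $\dens H$, then $Y\times H$ is an $H$-manifold. If $Y$ is also an AR, then $Y\times H\approx H$. The closed unit ball of $H$ is homeomorphic to $H$.
\item[(H2)] For an $H$-manifold $Y$ and an open cover $\V$ of $Y$, the projection $Y\times H\to Y$ is $\V$-close to a homeomorphism.
\item[(H3)] Homotopic embeddings of a space onto $Z$-sets of an $H$-manifold differ by a homeomorphism of that manifold. Compact subsets of an $H$-manifold are $Z$-sets.
\item[(H4)] A completely metrizable ANR is an $H$-manifold if the complement of some strong $Z$-set in it is an $H$-manifold.
\end{itemize}
By (H1) and (H3), the spaces $H\times I$, $H\times J$ and $H\times H$ are related by homeomorphisms which are the identity on $H\times\{0\}$. Likewise, some homeomorphism of $H\times I$ carries $H\times\{0,1\}$ into $H\times\{0\}$. Regrouping the factors and using (H1), we get
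$$E\approx E\times E\approx\cbox^\IN E\approx E\times\IR\approx E\times\IR^\IN\approx E\times J^\infty.$$

\begin{theorem}[{\rm Mine--Sakai \cite{MS1,MS2}}]\label{thm_MS}
Every open subset of $E$ is homeomorphic to $|K|\times E$ for some simplicial complex $K$ with the metric topology.
\end{theorem}

For $E\approx H\times\IR^\infty$, the result of \cite{MS1} states that an open subset is the product of an $H$-manifold and $\IR^\infty$, and the form above follows by triangulating the $H$-manifold. The case of strictly increasing densities is \cite{MS2}.

\subsection{Tame maps}

Let $F=\cbox_{n\in\IN}F_n$, where the $F_n$ are normed spaces. Then $\|x\|=\sum_n\|x_n\|$ is a continuous norm on $F$. For $k\ge0$ and a sequence $\e=(\e_n)$ of positive numbers, put
$$F[k,\e]=\{\,x\in F:\|x_n\|<\e_n\text{ for all }n>k\,\}.$$
These sets are open and convex, and the {\em boxes} $F[0,\e]$ form a neighborhood base at $0$. Each box in $E$ is homeomorphic to $E$. We regard $F\times F'$ as $\cbox_n(F_n\times F_n')$, and we place single factors $\IR$, $I$ or $J$ in the first coordinate.

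A map $f:A\to F'$ defined on $A\subset F$ is {\em tame} if for every $k\ge1$ there is $k'\ge1$ with the following property: for every sequence $\e$ there is a sequence $\delta$ such that
$$f(A\cap F[k,\delta])\subset F'[k',\e].$$
A {\em tame homeomorphism} is required to have a tame inverse. Compositions, sums, differences and products of tame maps are tame, as are projections and diagonal maps. So is every coordinatewise map $(x_n)\mapsto(f_n(x_n))$ with $f_n(0)=0$. Every map $f$ defined on $I^\infty$ is tame too. Indeed, the compact set $f(I^k)$ lies in some $F_1'\times\dots\times F'_{k'}$, and the tube lemma applies to $I^k\subset f^{-1}(F'[k',\e])$. The same holds on $I^\infty\times I$ and $I^\infty\times I^\infty$.

\begin{lemma}\label{lem_loctame}
Let $U$ be an open neighborhood of $0$ in $F$ and $f:U\to F'$ a map with $f(0)=0$. Then $f$ is tame on some box $F[0,\eta]\subset U$.
\end{lemma}

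\begin{proof}
For a finite sequence $q=(q_1,\dots,q_k)$ of positive rationals, let $U_q$ be the set of $x\in U$ with $\|x_n\|<q_n$ for $n\le k$. Call $q$ {\em bad} if for every $k'$ there is $\e$ such that no $\delta$ satisfies $f(U_q\cap F[k,\delta])\subset F'[k',\e]$. Assign distinct positive integers $k'(q)$ to the countably many bad sequences, and choose a corresponding sequence $\e^q$ for each. The set
$$W=\bigcap_{q\text{ bad}}F'[k'(q),\e^q]$$
is a neighborhood of $0$, because each coordinate is restricted only finitely many times. Take a rational sequence $\eta$ with $F[0,\eta]\subset f^{-1}(W)$. No initial segment $q$ of $\eta$ is bad, since otherwise $\delta=\eta$ would contradict the choice of $\e^q$. Hence $f$ is tame on $F[0,\eta]$.
\end{proof}

The next lemma is used in the proofs of both Theorem~\ref{thm_class} and Theorem~\ref{thm_factor}. Its first step is a back-and-forth argument familiar from the theory of $\IR^\infty$-manifolds (cf.\ \cite{Lie,Sak1}).

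\begin{lemma}\label{lem_gamma}
There is a tame homeomorphism $\gamma:E\times J\to E\times E$ with $\gamma(x,0)=(x,0)$ for all $x\in E$. The same holds with $I$ in place of $J$.
\end{lemma}

\begin{proof}
Let $Z=I^\infty\times L$ and $Z_0=I^\infty\times\{0\}$, where $L=I$ or $L=I^\infty$. Suppose that $A$ is a finite-dimensional cube with a metric $d\le1$, that $A_0$ and $B\ne\emptyset$ are closed in $A$, and that $f:B\to Z$ is an embedding with $f^{-1}(Z_0)=A_0\cap B$. We claim that $f$ extends to an embedding $\bar f:A\to Z$ with $\bar f^{-1}(Z_0)=A_0$. Write $f=(f_1,f_2):B\to I^n\times I^m$, and extend $f_1$ and $f_2$ over $A$ so that $f_2$ vanishes on $A_0$. Replace the first coordinate of $f_2(a)$ by its maximum with $d(a,A_0\cup B)$, and append the coordinates $(d(a,B),\,d(a,B)a)$ to $f_1(a)$. This gives $\bar f$.

For both choices of $L$, the space $Z$ is the topological direct limit of a tower of finite-dimensional cubes. Starting from the base points and applying the claim alternately to the two spaces, we obtain a homeomorphism $\beta:I^\infty\times I\to I^\infty\times I^\infty$ which carries $I^\infty\times\{0\}$ onto $I^\infty\times\{0\}$. After composing it with a homeomorphism of the first factor, we have $\beta(y,0)=(y,0)$.

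Choose a coordinatewise homeomorphism $\phi:E\to E\times I^\infty$ preserving base points. Let $\gamma$ be the composition
\begin{align*}
E\times J\longrightarrow E\times I
&\xrightarrow{\phi\times\id}E\times I^\infty\times I
\xrightarrow{\id\times\beta}E\times I^\infty\times I^\infty\\
&\xrightarrow{\phi^{-1}\times\id}E\times I^\infty\longrightarrow E\times E.
\end{align*}
Here the first arrow comes from $H_1\times J\approx H_1\times I$ and the last from $H_n\times I\approx H_n\times H_n$, each chosen to be the identity on $H_n\times\{0\}$. All the arrows are tame homeomorphisms.
\end{proof}

%%%%%%%%%%%%%%

\section{Collars and reduced products}

This section adapts two local-to-global arguments to our non-metrizable setting. In both, we only ask for an open embedding. This lets us use compositions which are locally finite, so that no convergence argument is needed.

\subsection{Collars}

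Let $M$ be a closed subset of a stratifiable space $W$. A {\em collar over} an open set $U\subset M$ is an open embedding $c:U\times J\to W$ such that $c(x,0)=x$ and $c^{-1}(M)=U\times\{0\}$. The set $M$ is {\em collared} if there is a collar over $M$.

Collars can be {\em shrunk} as follows. Let $G\subset W$ be open with $\cl G\subset c(U\times J)$. For a sufficiently small positive continuous function $\e$ on $G\cap M$, the formula $c'(x,t)=c(x,\e(x)t/(1+t))$ defines a collar over $G\cap M$ with image in $G$. Moreover, $c'(C\times I)$ is closed in $W$ whenever $C\subset G\cap M$ is closed in $M$.

The following is Brown's theorem \cite{Bro}, with a proof modeled on that of Connelly \cite{Con}. Let $W^+=(W\times\{0\})\cup(M\times[-1,0])$, and identify $W$ with $W\times\{0\}$.

\begin{lemma}\label{lem_Brown}
If every point of $M$ has a neighborhood over which there is a collar, then $M$ is collared. In this case, for each closed set $B\subset W$ missing $M$, there is a homeomorphism $W^+\to W$ which is the identity on $B$ and sends $(x,-1)$ to $x$ for all $x\in M$.
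\end{lemma}

\begin{proof}
Take a locally finite $\sigma$-discrete open cover of $W$ such that the closure of each member misses $M$ or lies in the image of a collar. Shrink the collars into these members and unite those which belong to the same discrete family. We obtain a locally finite open cover $(U_k)_{k\in\IN}$ of $M$ and collars $c_k$ over $U_k$ such that $c_k(C\times I)$ is closed whenever $C\subset U_k$ is closed in $M$. Extend $c_k$ by the identity to an open embedding $U_k\times[-1,\infty)\to W^+$.

Let $(\lambda_k)$ be a partition of unity on $M$ with $C_k=\supp\lambda_k\subset U_k$. Put $\sigma_k=\lambda_1+\dots+\lambda_k$, $\sigma_0=0$ and
$$W_k=W\cup\{\,(x,t):x\in M,\ -\sigma_k(x)\le t\le0\,\}.$$
Define $g_k:W_k\to W_{k-1}$ to map each arc $c_k(\{x\}\times[-\sigma_k(x),1])$ affinely onto $c_k(\{x\}\times[-\sigma_{k-1}(x),1])$ and to be the identity elsewhere. It is a homeomorphism, equal to the identity off the closed set $c_k(C_k\times[-1,1])$.

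The open sets $O_k=M\setminus\bigcup_{i>k}C_i$ increase and cover $M$. The set $O_k\times[-1,0)$ is open in $W_k$, and $g_i=\id$ on it for $i>k$. Therefore the restrictions of $g_1\cdots g_k$ to these sets combine to an open embedding $g:M\times[-1,0)\to W$ with $g(x,-1)=x$. Thus $M$ is collared.

For the last assertion, shrink the collar to a collar $c$ such that $c(M\times I)$ is closed and misses $B$. Extend $c$ over $M\times[-1,0]$ as before, and map $[-1,1]$ affinely onto $[0,1]$ along its lines.
\end{proof}

\subsection{Reduced products}

For a closed subset $A$ of a space $X$, let
$$X_A=\big((X\setminus A)\times\IR\big)\cup A.$$
Its topology is generated by the open subsets of $(X\setminus A)\times\IR$ and the preimages of open sets under the projection $X_A\to X$. Thus $X_\emptyset=X\times\IR$. The next lemma follows the method of \cite{AS}.

\begin{lemma}\label{lem_AS}
Let $U$ be open in $E\times\IR^\IN$, let $A$ and $C$ be closed in $U$, and let $V\subset U$ be an open neighborhood of $C$. Then there is a homeomorphism $U_{A\cup C}\to U_A$ which is the identity over $U\setminus V$.
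\end{lemma}

\begin{proof}
Put $P=E\times\IR^\IN$, and let $\pi_n:P\to E\times\IR^n$ $(n\ge0)$ be the projections. Let $R_\theta$ be the rotation of $\IR^2$ through the angle $-\pi\theta/2$, so that $R_1(a,b)=(b,-a)$. For $r=n+\theta$ with $0\le\theta\le1$, define a homeomorphism $\Phi_r:P\times\IR\to P$ by
$$\Phi_r(x,q,t)=\big(x,q_1,\dots,q_n,R_\theta((-1)^nt,q_{n+1}),q_{n+2},\dots\big).$$
The formulas agree at the integers. Both $\Phi_r$ and $\Phi_r^{-1}$ are jointly continuous in $r\in J$ and their arguments, and $\Phi_r$ preserves $\pi_n$ when $r\ge n$.

Call maps $\mu_n:P\to J$ $(n\ge0)$ a {\em defining sequence} for an open set $O\subset P$ if each $\mu_n$ factors through $\pi_n$ and $O=\bigcup_n\{\mu_n>0\}$. Every open set has one, since the spaces $E\times\IR^n$ are perfectly normal. Given a defining sequence for $U\setminus A$, put
$$\Lambda(z,u)=\sum_{n\ge0}\mu_n(z)\max\{u-n,0\}\qquad(z\in U,\ u\in J).$$
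This function is continuous. For $z\notin A$ it is unbounded in $u$ and strictly increasing where it is positive. Hence the conditions $\Lambda(z,r(z))=1$ for $z\notin A$ and $r(z)=\infty$ for $z\in A$ define a map $r:U\to(0,\infty]$.

If $n<r(z)\le n+1$, then the equation for $r(z)$ involves only $\mu_0,\dots,\mu_n$, one of which is positive at $z$. Thus the fiber of $\pi_n$ through $z$ lies in $U\setminus A$, and $r$ is constant on it. It follows that $h(z,t)=\Phi_{r(z)}(z,t)$ is a homeomorphism of $(U\setminus A)\times\IR$ onto $U\setminus A$, with inverse $w\mapsto\Phi^{-1}_{r(w)}(w)$. For each $n$, both $h$ and $h^{-1}$ preserve $\pi_n$ over the neighborhood $\{r>n\}$ of $A$. Therefore $h$ extends by the identity on $A$ to a homeomorphism $U_A\to U$.

Now take defining sequences $(\mu_n)$ for $U\setminus(A\cup C)$ and $(\nu_n)$ for $V\setminus A$. Then $(\mu_n+\nu_n)$ is a defining sequence for $U\setminus A$. The resulting homeomorphisms $h':U_{A\cup C}\to U$ and $h:U_A\to U$ agree over $U\setminus V$, so $h^{-1}h'$ is as required.
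\end{proof}

\begin{proposition}\label{prop_line}
Every $E$-manifold $M$ admits an open embedding into $M\times\IR$.
\end{proposition}

\begin{proof}
We use charts with values in $E\times\IR^\IN\approx E$. Take a locally finite open cover of $M$, partitioned into discrete families $\V_k$ $(k\in\IN)$, such that the closure of each member lies in a chart. Shrink it to a closed cover. Let $V_k=\bigcup\V_k$, and let $A_k$ be the union of the closed sets corresponding to $\V_1\cup\dots\cup\V_k$, with $A_0=\emptyset$.

Applying Lemma~\ref{lem_AS} to each member of $\V_k$ and extending by the identity, we get a homeomorphism $g_k:M_{A_k}\to M_{A_{k-1}}$ which is the identity over $M\setminus V_k$. The open sets $O_k=M\setminus\bigcup_{i>k}\cl V_i$ increase and cover $M$. Since $O_k\subset A_k$, the set $O_k$ is an open subspace of $M_{A_k}$, and $g_i=\id$ on it for $i>k$. Hence the maps $g_1\cdots g_k|_{O_k}$ combine to an open embedding $M\to M_\emptyset=M\times\IR$.
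\end{proof}

%%%%%%%%%%%%%%

\section{Topological type of LF-manifolds}

Three lemmas on closed embeddings precede the proof of Theorem~\ref{thm_class}.

\begin{lemma}\label{lem_closed}
Every connected $E$-manifold has density at most $\dens E$. Every $E$-manifold $M$ with $\dens M\le\dens E$ admits a closed embedding into $E$.
\end{lemma}

\begin{proof}
Let $\kappa=\dens E$. In a locally finite cover by charts, each member has density at most $\kappa$, and so meets at most $\kappa$ others. For a connected manifold the cover therefore has at most $\kappa$ members. This proves the first assertion.

Orthonormal bases of the spaces $H_n$ together form a norm-separated subset of $E$ of cardinality $\kappa$. Thus $E$ contains $\kappa$ disjoint open copies of itself. If $\dens M\le\kappa$, it follows that $M$ has a locally finite open cover $(U_i)_{i\in\IN}$ whose members, being discrete unions of charts, embed openly into $E$. An open subset of $E$ is a cozero set, so it is homeomorphic to a closed subset of $E\times\IR\approx E$. Hence there are closed embeddings $\psi_i:U_i\to E$. Take a partition of unity with $\supp\lambda_i\subset U_i$ and define
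$$j:M\to\cbox^\IN(\IR\times E)\approx E,\qquad j(x)=\big(\lambda_i(x),\lambda_i(x)\psi_i(x)\big)_{i\in\IN}.$$
By local finiteness $j$ is continuous. Write points of the target as $(t_i,v_i)_{i\in\IN}$. The closure of $j(M)$ lies in $\{\sum t_i=1\}$, so it is covered by the open sets $O_i=\{t_i>0\}$. The composition of $j:j^{-1}(O_i)\to O_i$ with $(t_i,v_i/t_i)$ is the closed embedding $(\lambda_i,\psi_i):\{\lambda_i>0\}\to(0,\infty)\times E$. Hence $j$ is a closed embedding over each $O_i$, and so it is a closed embedding.
\end{proof}

\begin{lemma}\label{lem_unknot}
Let $N$ be open in $E$, and let $i_0,i_1:A\to N$ be homotopic closed embeddings. Then there is a homeomorphism $h$ of $N\times E$ such that $h(i_0(a),0)=(i_1(a),0)$ for all $a\in A$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem_closed} we may regard $A$ as a closed subset of $E$. For $k=0,1$, extend $i_k^{-1}$ to a map $u_k:N\to E$. As in \cite{Kle}, the shear $(x,v)\mapsto(x,v+u_k(x))$ sends $(i_k(a),0)$ to $(i_k(a),a)$. It remains to find a homeomorphism $(x,v)\mapsto(g_v(x),v)$ of $N\times E$ with $g_a(i_0(a))=i_1(a)$ for $a\in A$.

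Extend the homotopy to a map $f:E\times I\to E$. The set $O=\{v:f(\{v\}\times I)\subset N\}$ is an open neighborhood of $A$. Since $I$ is compact, each point of $O$ has a neighborhood on which one continuous seminorm $p$ satisfies $f(v,t)+\{p\le1\}\subset N$ for all $t$. Averaging these seminorms with a partition of unity, we get seminorms $p_v$ $(v\in O)$ such that $(v,x)\mapsto p_v(x)$ is continuous and
$$f(v,t)+\{p_v\le1\}\subset N\qquad(v\in O,\ t\in I).$$
In the same way we find a map $\delta:O\to(0,1]$ such that $p_v(f(v,t)-f(v,t'))\le1/2$ whenever $|t-t'|\le\delta(v)$. Choose $\chi:E\to I$ with $\chi=1$ on $A$ and $\supp\chi\subset O$. For $v\in O$, put $b_k=f(v,\min\{k\delta(v),\chi(v)\})$ and
$$g_{v,k}(x)=x+\max\{1-p_v(x-b_{k-1}),0\}\,(b_k-b_{k-1})\qquad(k\ge1).$$
This is a bijection of $E$. Its inverse is $y\mapsto y-\lambda(b_k-b_{k-1})$, where $\lambda\in I$ is the fixed point of the $\frac12$-Lipschitz function
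$$\lambda\mapsto\max\{1-p_v(y-b_{k-1}-\lambda(b_k-b_{k-1})),0\}.$$
Hence $g_{v,k}(x)$ and $g_{v,k}^{-1}(x)$ are continuous in $(v,x)$. Moreover, $g_{v,k}$ is the identity outside $N$ and sends $b_{k-1}$ to $b_k$. Locally in $v$, only finitely many $g_{v,k}$ differ from the identity. We take $g_v=\cdots g_{v,2}\,g_{v,1}$ for $v\in O$, and $g_v=\id$ for $v\notin\supp\chi$.
\end{proof}

\begin{lemma}\label{lem_collared}
Let $M$ be an $E$-manifold, $N$ an open subset of $E$ and $i:M\to N$ a closed embedding. Then $i(M)\times\{0\}$ is collared in $N\times E$.
\end{lemma}

\begin{proof}
Each $x\in M$ has a closed neighborhood $A$, contained in the domain of a chart $\varphi$, such that $\varphi(A)$ and $i(A)$ are closed in $E$. Since $E$ is contractible, Lemma~\ref{lem_unknot} gives a homeomorphism $h$ of $E\times E$ with $h(\varphi(a),0)=(i(a),0)$ for $a\in A$. With $\gamma$ from Lemma~\ref{lem_gamma}, define an open embedding
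$$c:\tint A\times J\to E\times E,\qquad c(a,t)=h\gamma(\varphi(a),t).$$
Then $c(a,0)=(i(a),0)$, and $c(a,t)\notin i(A)\times\{0\}$ for $t>0$. Restrict $c$ to a neighborhood $V\times[0,\e)$ of $(x,0)$ whose image lies in the open set $(N\setminus i(M\setminus\tint A))\times E$. After reparametrization this is a collar over $i(V)\times\{0\}$. Now Lemma~\ref{lem_Brown} applies.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm_class}]
(1) By Lemmas~\ref{lem_closed} and \ref{lem_collared}, $M\times J$ embeds openly into $E\times E\approx E$. By Proposition~\ref{prop_line}, $M$ embeds openly into $M\times(0,\infty)$.

(2) Apply (1) and Theorem~\ref{thm_MS} to each component of $M$.

(3) We may assume that $M$ and $N$ are connected, and hence open in $E$. Below, each of $X$, $X'$, $X''$ stands for $M$ or $N$. By (2), $X$ has $E$ as a factor, which has three consequences. The projections $X\times E\to X$ and $X\times\IR\to X$ are homotopic to homeomorphisms. By Lemma~\ref{lem_gamma}, there is a homeomorphism $X\times I\to X\times E$ which is the identity on $X\times\{0\}$. By the remark following (H4), there is also a homeomorphism $\theta:X\times I\to X\times E$ which carries $X\times\{0,1\}$ into $X\times\{0\}$.

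Every map $e:X\to X'$ is homotopic to a closed embedding, namely $(e,j):X\to X'\times E\approx X'$ with $j$ from Lemma~\ref{lem_closed}. So we may assume that the given equivalence $f:M\to N$ and a homotopy inverse $g:N\to M$ are closed embeddings.

By a {\em cobordism} from $X$ to $X'$ we mean a space $W$ together with closed embeddings $\alpha:X\to W$ and $\omega:X'\to W$ having disjoint images. An isomorphism ($\cong$) is a homeomorphism commuting with these embeddings. Cobordisms are composed by gluing, which we denote by $\cup$. For a closed embedding $e:X\to X'$, let $W(e)$ be $X'\times I$ with $\alpha(x)=(e(x),0)$ and $\omega(x')=(x',1)$. We claim:
\begin{itemize}
\item[(a)] if $e$ and $e'$ are homotopic, then $W(e)\cong W(e')$;
\item[(b)] for $e:X\to X'$ and $e':X'\to X''$, we have $W(e)\cup W(e')\cong W(e'e)$.
\end{itemize}
In (a), the two closed embeddings $\alpha\sqcup\omega$ of $X\sqcup X'$ are homotopic within $X'\times\{0,1\}$. After applying $\theta$, we can use Lemma~\ref{lem_unknot}. In (b), the left side is $X''\times I$ with a copy of $X'\times I$ attached along $e'(X')\times\{0\}$. This set is collared in $X''\times I$ by Lemma~\ref{lem_collared}. Lemma~\ref{lem_Brown}, with $B=X''\times\{1\}$, gives the isomorphism.

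Consequently $W(f)\cup W(g)\cong W(\id_M)$ and $W(g)\cup W(f)\cong W(\id_N)$, and these are the product cobordisms. Form the two-sided infinite composition
$$T=\cdots\cup W(g)\cup W(f)\cup W(g)\cup W(f)\cup\cdots.$$
Pairing its terms in the two possible ways yields homeomorphisms $\phi:M\times\IR\to T$ and $\psi:N\times\IR\to T$. We arrange that $\phi(\cdot,0)$ and $\psi(\cdot,0)$ are the embeddings $\alpha$ and $\omega$ of the same copy of $W(f)$. Since $\alpha\simeq\omega f$, the homeomorphism $\psi^{-1}\phi$ is homotopic to $f\times\id_\IR$. The projections $M\times\IR\to M$ and $N\times\IR\to N$ are homotopic to homeomorphisms, and hence so is $f$.
\end{proof}

%%%%%%%%%%%%%%

\section{Factors of LF-manifolds}

We treat images of tame retractions first, and then localize by means of Lemma~\ref{lem_loctame}.

\begin{proposition}\label{prop_tame}
If $r:E\to X\subset E$ is a tame retraction, then $X\times E\approx E$.
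\end{proposition}

\begin{proof}
{\em Step 1. Two interlaced towers.}
Put $Z_0=X\times E$, $Z_1=E\times E$ and $Z_{n+2}=Z_n\times E$. Each finite power of $E$ is coordinatewise linearly isomorphic to $E$. Hence there are tame maps $a_n:Z_n\to E$ and $b_n:E\to Z_n$ with $b_na_n=\id$. Let $i_0:Z_0\to Z_1$ be the inclusion and $r_0=r\times\id$. Define tame maps $i_n:Z_n\to Z_{n+1}$ and $r_n:Z_{n+1}\to Z_n$ inductively by
\begin{align*}
i_{n+1}(z)&=\big(r_n(z),\ a_{n+1}(z)-a_{n+1}i_nr_n(z)\big),\\
r_{n+1}(z,v)&=b_{n+1}\big(a_{n+1}i_n(z)+v\big).
\end{align*}
Then $r_ni_n=\id$ and $i_{n+1}i_n(z)=(z,0)$. Using the embeddings $i_n$, we regard the spaces $Z_n$ as a tower. Let $Z$ be its union, as a set.

Each $Z_n$ has a last factor $E$. So Lemma~\ref{lem_gamma} provides tame homeomorphisms
$$c_n:Z_n\times J\to Z_{n+2}\quad\text{with}\quad c_n(z,0)=z.$$
Write $c_n^{-1}=(p_n,t_n)$. Define $P_n:Z\to Z_n$ to be $p_np_{n+2}\cdots p_{n+2k}$ on $Z_{n+2k+2}$. This is well defined, $P_n=\id$ on $Z_n$, and $P_n|_{Z_m}$ is a tame map for all $n$ and $m$.

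The even and the odd towers identify $Z$ with $Z_0\times J^\infty$ and $Z_1\times J^\infty$ respectively. We shall change the parameters $t_n$ so that the two resulting topologies coincide.

\smallskip
{\em Step 2. The choice of parameters.}
Let $\G$ be the set of sequences $g=(g_m)_{m\ge0}$ of maps $g_m:Z_{m+2}\to I$ such that each function $t\mapsto g_m(c_m(z,t))$ is non-decreasing and vanishes at $0$. It is complete in the metric $\sup_m\sup|g_m-g'_m|$. For $g\in\G$, define
$$T_n=(t_n+g_n)\circ P_{n+2}:Z\to J.$$
Let $D_m(z,z')$ be the minimum of $1$ and the largest of the numbers
$$\|P_0z-P_0z'\|,\qquad\|P_1z-P_1z'\|,\qquad|T_nz-T_nz'|\quad(0\le n\le m+1),$$
where the norm is that of $F=E\times E$. Then $D_0\le D_1\le\cdots$ are pseudometrics on $Z$, continuous on every $Z_k$. Define $\Gamma:\G\to\G$ by
$$(\Gamma g)_m(c_m(z,t))=\tfrac14\max_{0\le s\le t}D_m(c_m(z,s),z).$$
Changing $g$ by at most $\e$ changes each $D_m$ by at most $2\e$. Thus $\Gamma$ is a contraction. From now on, $g$ is its fixed point.

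For $w\in Z_{m+2}$ we now have $D_m(w,p_mw)\le4g_m(w)$. Hence $D_m(P_{m+2}z,P_mz)\le4T_m(z)$ for all $z\in Z$. Note that $T_n$ vanishes on $Z_n$. Since the $D_m$ increase, the triangle inequality gives
\begin{equation}\label{eq_D}
D_m(z,P_mz)\le\sigma_m(z):=4\sum_{k\ge0}T_{m+2k}(z)\qquad(z\in Z,\ m\ge0).
\end{equation}

The functions $t\mapsto t+g_n(c_n(z,t))$ form a continuous family of increasing homeomorphisms of $J$. Therefore $(p_n,t_n+g_n):Z_{n+2}\to Z_n\times J$ is a homeomorphism. For $i=0,1$ we obtain a bijection
$$\Psi_i=\big(P_i,(T_i,T_{i+2},T_{i+4},\dots)\big):Z\to Z_i\times J^\infty.$$
It maps $Z_{i+2k}$ homeomorphically onto $Z_i\times J^k$, and it turns $P_{i+2k}$ into the projection onto this subspace.

\smallskip
{\em Step 3. The two topologies coincide.}
Fix $i\in\{0,1\}$, put $i'=1-i$, and give $Z$ the topology induced by $\Psi_i$. We show that $\Psi_{i'}$ is continuous at an arbitrary point $a\in Z$. Choose $l\ge1$ of the same parity as $i$ such that $a\in Z_l$ and the coordinates of $P_ia\in F$ beyond the $l$-th vanish. In this step, $m$ ranges over $l,l+2,l+4,\dots$.

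For any numbers $\eta_m>0$ and any positive sequences $\delta^m$, the set
\begin{equation}\label{eq_N}
\{\,z\in Z:\sigma_m(z)<\eta_m\ \text{ and }\ P_iz\in F[m,\delta^m]\ \text{ for all }m\,\}
\end{equation}
is a neighborhood of $a$. Indeed, the conditions on $\sigma_m$ hold as soon as $T_m(z)<2^{-m-3}\min\{\eta_l,\eta_{l+2},\dots,\eta_m\}$ for all $m$. The conditions on $P_iz$ restrict only coordinates beyond the $l$-th, each finitely many times.

Each $P_m:Z\to Z_m$ is continuous and fixes $a$. By \eqref{eq_D},
$$D_m(z,a)\le\sigma_m(z)+D_m(P_mz,a)\longrightarrow0\quad\text{as }z\to a.$$
Hence each $T_n$, and each coordinate of $P_{i'}$, is continuous at $a$. It remains to control the tails.

Since $P_mz\in Z_{m+1}$, we have $T_{m+1}(P_mz)=0$. So \eqref{eq_D} gives $\min\{1,T_{m+1}(z)\}\le\sigma_m(z)$. In view of \eqref{eq_N}, the function $(T_{i'},T_{i'+2},\dots):Z\to J^\infty$ is continuous at $a$.

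Tameness enters in the treatment of $P_{i'}$. For $m=i+2k$, the maps $c_i,\dots,c_{m-2}$ give a tame homeomorphism $Z_i\times J^k\to Z_m$ under which $P_i$ is the projection. Its composition with $P_{i'}$ is tame. Thus there are integers $k_l<k_{l+2}<\cdots$ such that, for every positive sequence $\e$, we can find sequences $\delta^m$ with
$$w\in Z_m,\quad P_iw\in F[m,\delta^m]\quad\Longrightarrow\quad P_{i'}w\in F[k_m,\e].$$
Given $\e$ with all $\e_j<1$, choose such $\delta^m$ and put $\eta_m=\min\{\e_j:j\le k_{m+2}\}$. Let $z$ belong to the set \eqref{eq_N} and let $j>k_l$. Pick $m$ with $k_m<j\le k_{m+2}$. Since $P_iP_mz=P_iz$, the implication above and \eqref{eq_D} yield
$$\|(P_{i'}z)_j\|\le\|(P_{i'}P_mz)_j\|+\|P_{i'}z-P_{i'}P_mz\|<2\e_j.$$
So $P_{i'}^{-1}(F[k_l,2\e])$ is a neighborhood of $a$ for every $\e$, and $k_l$ does not depend on $\e$. Together with the continuity of the first $k_l$ coordinates, this proves that $P_{i'}$ is continuous at $a$.

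Therefore $\Psi_1\Psi_0^{-1}$ is a homeomorphism, and
$$X\times E\approx Z_0\times J^\infty\approx Z_1\times J^\infty\approx E.$$
This proves the proposition.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm_factor}]
(1) If $X\times E$ is an $E$-manifold, then each point $(x,0)$ has a product neighborhood $V\times B$ contained in a chart, and $V\times B$ retracts onto $V\times\{0\}$. So $X$ is a local $E$-retract.

Conversely, let $X$ be a local $E$-retract. Then $X$ and $X\times E$ are stratifiable, so the problem is local. We may assume that $0\in X\subset U$, where $U$ is open in $E$ and $r:U\to X$ is a retraction. We must find a neighborhood $V$ of $0$ in $X$ such that $V\times E$ embeds openly into $E$.

By Lemma~\ref{lem_loctame}, $r$ is tame on a box $B\subset U$. Choose $\chi:E\to I$ with $\chi(0)>0$ and $\supp\chi\subset B$, and put
$$X'=(E\times\{0\})\cup\{\,(x,t):x\in X,\ 0\le t\le\chi(x)\,\}\subset E\times\IR.$$
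For $(x,t)\in B\times\IR$, let $u=\max\{0,\min\{t,\chi(x)\}\}$ and $d=\|r(x)-x\|$. Let $\theta=\min\{1,u/d\}$ if $d>0$, and $\theta=0$ if $d=0$. Define
$$R(x,t)=\Big(x+\theta\,(r(x)-x),\ \min\big\{\max\{u-d,0\},\ \chi(r(x))\big\}\Big).$$
This is continuous also where $d=0$, because $\theta\in I$ and $r(x)-x$ vanishes there. For $x\notin\supp\chi$ we have $R(x,t)=(x,0)$, and this formula extends $R$ over $E\times\IR$. If the second component of $R(x,t)$ is positive, then the first is $r(x)$. Hence $R$ takes values in $X'$, and it is the identity on $X'$. The first component of $R(x,t)$ lies on the segment $[x,r(x)]$ for $x\in B$ and equals $x$ otherwise. As the sets $E[k',\e]$ are convex, $R$ is tame.

Since $E\times\IR$ is coordinatewise isomorphic to $E$, Proposition~\ref{prop_tame} gives $X'\times E\approx E$. Let $V=X\cap\{\chi>0\}$. The open subset $\{(x,t)\in X':0<t<\chi(x)\}$ of $X'$ is homeomorphic to $V\times\IR$. Hence $V\times E\approx V\times\IR\times E$ embeds openly into $E$.

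If $X$ is a retract of $E$, then $X\times E$ is a contractible $E$-manifold, so $X\times E\approx E$ by Theorem~\ref{thm_class}. The converse is clear.

(2) The conditions are necessary, because boxes are homeomorphic to $E$. Conversely, an open set $V\approx Y\times E$ in a local $E$-retract is again a local $E$-retract. By (1), $V\approx V\times E$ is an $E$-manifold.
\end{proof}

A closed linear subspace of an LF-space need not be an LF-space. In the separable case, however, it has the topological type of one.

\begin{corollary}
Every closed linear subspace $L$ of a separable LF-space $F$ is homeomorphic to an LF-space.
\end{corollary}

\begin{proof}
Let $0=F_0\subset F_1\subset\cdots$ be a defining tower of $F$, and put $L_n=L\cap F_n$. If $L=L_n$ for some $n$, then $L$ is a Fr\'echet space. Otherwise we may assume that the $L_n$ increase strictly.

Suppose that $V_n\subset L_n$ are finite-dimensional subspaces with $V_n\cap L_{n-1}=0$. By the Hahn--Banach theorem, there are continuous linear projections $f_n:F\to V_n$ vanishing on $F_{n-1}$. The linear map $f=(f_n):F\to\cbox_nV_n$ is continuous, since it is continuous on each $F_k$. Being triangular, it is bijective on $\sum_nV_n$. The inverse is continuous because $\cbox_nV_n$ carries the finest locally convex topology. Thus $L\approx L'\times\cbox_nV_n$, where $L'=L\cap\ker f$.

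If all $L_n$ are finite-dimensional, take $V_n$ complementary to $L_{n-1}$ in $L_n$. Then $L\approx\IR^\infty$. Otherwise we may assume $\dim L_1=\infty$. Then $F\approx E=\cbox^\IN l_2$, and $L_1\approx l_2$ by the Anderson--Kadec theorem. Taking $V_1=0$ and $\dim V_n=1$ for $n\ge2$, we get $L\approx L'\times\IR^\infty$ with $L_1\subset L'$.

Countably many continuous seminorms on $L'$ induce the topology of $L_1$. So there is a continuous linear map $u$ from $L'$ to a Fr\'echet space $P$ which embeds $L_1$. The quotient map $q:P\to P/L_1$ has a continuous section $s$ by the Bartle--Graves--Michael theorem (see \cite{BP}). The map $\mu=u-squ:L'\to L_1$ satisfies $\mu(x+y)=\mu(x)+y$ for $y\in L_1$. Hence $L'\approx\mu^{-1}(0)\times l_2$, and so $L\approx L\times E$. By Borges' theorem $L$ is a retract of $F$. Theorem~\ref{thm_factor} now gives $L\approx E$.
\end{proof}

%%%%%%%%%%%%%%

\section{Small box products of ANRs}

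The {\em uniform direct limit} of a tower of metric spaces is their union, with the finest uniformity for which the inclusions are uniformly continuous. For pointed metric spaces $X_n$, the space $\cbox_nX_n$ is the uniform direct limit of the finite products \cite[Section 2]{BR}. We use the following form of \cite[Theorem 1.3]{BR}.

\begin{theorem}[{\rm Banakh--Repov\v s}]\label{thm_BR}
Let $R_1\subset R_2\subset\cdots$ be metric spaces, $C_n$ pointed spaces and $\gamma_n:R_n\times C_n\to R_{n+1}$ open embeddings. Suppose that for each $n$:
\begin{itemize}
\item[(i)] for every neighborhood $V$ of the base point of $C_n$, the set $\gamma_n(R_n\times V)$ contains the $\e$-neighborhood of $R_n$ for some $\e>0$;
\item[(ii)] for every $\e>0$ there is such a $V$ with $d(\gamma_n(x,c),x)<\e$ on $R_n\times V$;
\item[(iii)] $R_n$ is locally homeomorphic to $R_1\times C_1\times\dots\times C_{n-1}$.
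\end{itemize}
Then the uniform direct limit of $(R_n)$ is locally homeomorphic to $R_1\times\cbox_nC_n$.
\end{theorem}

The obstacle in Theorem~\ref{thm_box} is that a finite product need not be a $Z$-set in any later one. We avoid it by passing to an intermediate tower.

\begin{proof}[\bf Proof of Theorem~\ref{thm_box}]
Put $\Pi_n=X_1\times\dots\times X_n$ and $X=\cbox_nX_n$. Each $X_n$ is a completely metrizable ANR, so $X$ is paracompact.

Suppose that the base point of $X_n$ is isolated for all $n>m$. Then $X$ is the topological sum of $\Pi_m$ and the sets $\Pi_{n+1}\setminus\Pi_n$ $(n\ge m)$, all modeled on the same Hilbert space, and the assertions follow at once. Otherwise we can group the factors so that no base point is isolated. If all $\Pi_n$ are finite-dimensional, then all $X_n$ are locally compact, and the assertions are \cite[Theorems 1.5 and 1.6]{BR}.

After a further grouping, we may thus assume that each $\Pi_n$ is modeled on an infinite-dimensional Hilbert space $H_n$. Fix metrics on the $X_n$, and give the products the maximum metrics. Since $X_n$ is locally path-connected, its base point is an end point of an arc $I_n$. We identify $I_n$ with $I$, the base point being $0$. Put
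$$R_n=\Pi_n\times I_{n+1}.$$
Then $R_n$ is an $H_n$-manifold and $\Pi_n\subset R_n\subset\Pi_{n+1}$. So $X$ is the uniform direct limit of $(R_n)$. We verify the hypotheses of Theorem~\ref{thm_BR} with $C_n=H_{n+1}$. Condition (iii) is clear.

Fix $n$, and write $H=H_{n+1}$, $Y=X_{n+1}\times I_{n+2}$ and $L=I_{n+1}\times\{0\}$. Then $(R_{n+1},R_n)=(\Pi_n\times Y,\Pi_n\times L)$. Let
$$Y'=\{\,(y,v)\in Y\times H:\|v\|\le d(y,L)\,\},$$
and identify $L$ with $L\times\{0\}\subset Y'$. Radial retraction in $v$ gives a retraction $\rho:Y\times H\to Y'$. Thus $Y'$ is a completely metrizable ANR. By (H1), $Y'\setminus L$ is homeomorphic over $Y\setminus L$ to the $H$-manifold $(Y\setminus L)\times H$.

For a small positive continuous function $\delta$ on $Y'$, consider the map
$$(x,t,v)\mapsto\rho\big(x,\max\{t,\delta(x,t,v)\},v\big).$$
It can be made as close to $\id_{Y'}$ as we wish. The closure of its image misses $L$: if the images of a sequence converged to a point of $L$, then so would the sequence itself, and $\delta$ would vanish at the limit. So $L$ is a strong $Z$-set, and $Y'$ is an $H$-manifold by (H4). By (H3), we can move the arc $L$ to $L\times\{0\}$ in a chart homeomorphic to $L\times H$. This gives an open embedding $\beta:L\times H\to Y'$ with $\beta(y,0)=y$.

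Let $\pr:\Pi_n\times Y'\to R_{n+1}$ be the projection. By (H2), there is a homeomorphism $h:\Pi_n\times(Y'\setminus L)\to R_{n+1}\setminus R_n$ such that
\begin{equation}\label{eq_h}
d(h(w),\pr(w))\le\tfrac12\,d(\pr(w),R_n).
\end{equation}
A sequence $w_k$ converges to a point of $R_n$ if and only if $\pr(w_k)$ does, and by \eqref{eq_h} if and only if $h(w_k)$ does. So $h$ extends by the identity to a homeomorphism $\Pi_n\times Y'\to R_{n+1}$. Put
$$\gamma_n=h\circ(\id\times\beta):R_n\times H\to R_{n+1}.$$
Since $L$ is compact, $\beta(y,v)\to y$ uniformly as $v\to0$. With \eqref{eq_h} this gives (ii). Again by compactness, for each neighborhood $V$ of $0$ there is $\e>0$ such that $\beta(L\times V)$ contains all $(y,v)\in Y'$ with $d(y,L)<2\e$. By \eqref{eq_h}, $d(h(w),R_n)<\e$ implies $d(\pr(w),R_n)<2\e$. This gives (i).

Therefore $X$ is an $E$-manifold, where $E=\cbox_nH_n$. If each $\Pi_n$ embeds openly into $H_n$, then $\dens X\le\dens E$, and $X$ embeds openly into $E$ by Theorem~\ref{thm_class}\,(1). If each $\Pi_n\approx H_n$, then $X_n$ is a retract of $H_n$, so $X$ is a retract of $E$. In this case $X$ is contractible, and $X\approx E$ by Theorem~\ref{thm_class}\,(3).
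\end{proof}

As a consequence, the $Z$-point hypothesis can be removed from the local recognition theorem of \cite{BMRSY}.

\begin{corollary}
Let a topological group $G$ be the union of a tower of closed subgroups $G_n$, each locally homeomorphic to a Hilbert space. Suppose that the quotient maps $G_{n+1}\to G_{n+1}/G_n$ are locally trivial bundles, and that $\bigcup_nU_1\cdots U_n$ is a neighborhood of the unit in $G$ whenever each $U_n$ is one in $G_n$. Then $G$ is locally homeomorphic to an LF-space.
\end{corollary}

\begin{proof}
By \cite[Theorem 1.4]{BMRSY}, $G$ is locally homeomorphic to $G_1\times\cbox_nG_{n+1}/G_n$. The finite products of the initial factors are metrizable and locally homeomorphic to the groups $G_n$. So Theorem~\ref{thm_box} applies.
\end{proof}

%%%%%%%%%%%%%%

\section{Topological type of $\HH_c(M)$}

Let $M$ be as in Theorem~\ref{thm_homeo}, and let $E=\cbox^\IN l_2$. For a compact set $K\subset M$, let $\HH_K$ be the group of homeomorphisms of $M$ supported in $K$. The space $\HH_c(M)$ is a paracompact topological group and a countable union of separable metrizable groups $\HH_K$ \cite[Section 3]{BMSY1}. We use two further facts.
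\begin{itemize}
\item[(D1)] For a compact subset $C$ of an open set $U\subset M$, there are a compact set $K\subset U$, a neighborhood $\V$ of the inclusion in the space of open embeddings $U\to M$ with the compact-open topology, and a map $s:\V\to\HH_K$ such that $s(f)|_C=f|_C$ and $s$ sends the inclusion to $\id_M$. This is the isotopy extension form of the deformation theorem of Edwards and Kirby \cite{EK}, proved for $Q$-manifolds by Fathi and Visetti \cite{FV}.
\item[(D2)] Every compact subset of $M$ has a compact neighborhood $N$ such that $\HH(N)$ is a Polish ANR. For $Q$-manifolds this follows from Chapman's triangulation theorem \cite{Cha} and Ferry's theorem \cite{Fer} that $\HH(N)$ is an ANR for compact $Q$-manifolds $N$. For $n$-manifolds it follows from the hypothesis and the existence of exhaustions by compact submanifolds \cite{FQ,KS}.
\end{itemize}

\begin{lemma}\label{lem_Hret}
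The group $\HH_c(M)$ is a local $E$-retract.
\end{lemma}

\begin{proof}
Take a proper map $\nu:M\to J$. For $i\in\IN$, put
$$L_i=\nu^{-1}[i-1,i],\qquad U_i=\nu^{-1}(i-\tfrac65,i+\tfrac15),\qquad K_i=\nu^{-1}[i-\tfrac75,i+\tfrac25].$$
The families $(K_{2i})$ and $(K_{2i-1})$ are discrete. Choose a neighborhood $N_i$ of $K_i$ as in (D2).

For $h\in\HH_c(M)$ near the identity, (D1) gives homeomorphisms $h_{2i}$ supported in $U_{2i}$ and equal to $h$ on $L_{2i}$. The homeomorphism $(\prod_ih_{2i})^{-1}h$ is the identity on each $L_{2i}$. If $h$ is near enough to the identity, this homeomorphism also preserves each $L_{2i-1}$. Thus
$$h=\prod_ih_{2i}\circ\prod_ih_{2i-1},$$
where $h_i$ is supported in $U_i$ and $h_i=\id$ for almost all $i$. This defines a map $\sigma(h)=(h_i|_{N_i})_{i\in\IN}$ from a neighborhood of the identity to $\cbox_i\HH(N_i)$, preserving base points.

Next, for fixed $i$, apply (D1) to a compact neighborhood $C$ of the frontier of $K_i$ and an open set $U\supset C$ with $\cl U\subset\tint N_i\setminus\cl U_i$. Let $g$ belong to a small open neighborhood $\N_i$ of the identity in $\HH(N_i)$. Then $s(g|_U)^{-1}g$ is defined, is the identity on $C$, and preserves $K_i$. Its restriction to $K_i$ extends by the identity to $q_i(g)\in\HH_{K_i}$. If $g$ is supported in $U_i$, then $q_i(g)$ is just the extension of $g$ by the identity.

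Consequently, the map
$$\pi:\cbox_i\N_i\to\HH_c(M),\qquad\pi((g_i))=\prod_iq_{2i}(g_{2i})\circ\prod_iq_{2i-1}(g_{2i-1}),$$
satisfies $\pi\sigma=\id$ on an open neighborhood $\W$ of the identity. So $\W$ is homeomorphic to a retract of $\pi^{-1}(\W)$. Each $\N_i$ is a Polish ANR, and hence a retract of an open subset of $l_2$. It follows that $\cbox_i\N_i$, and then $\W$, is a retract of an open subset of $E$. Homogeneity finishes the proof.
\end{proof}

The last lemma repeats Geoghegan's splitting argument \cite{Geo} along a discrete family of arcs.

\begin{lemma}\label{lem_Hfac}
$\HH_c(M)\approx Y\times E$ for some space $Y$.
\end{lemma}

\begin{proof}
The group $\HH_+(I)$ of increasing homeomorphisms of $I$ is homeomorphic to $l_2$ by a theorem of Anderson (see \cite{BP}). So $\Gamma=\cbox^\IN\HH_+(I)\approx E$.

Choose a discrete sequence of non-empty open sets $O_i\approx\IR\times Y_i$ in $M$, points $y_i\in Y_i$, and compactly supported maps $\lambda_i:Y_i\to I$ with $\lambda_i(y_i)=1$. For $\phi=(\phi_i)\in\Gamma$, let $\theta(\phi)$ act on $O_i$ by
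$$(t,y)\mapsto\big(\lambda_i(y)\,\phi_i(t/\lambda_i(y)),\ y\big)\qquad(0<t<\lambda_i(y)),$$
and by the identity at all other points. Then $\theta:\Gamma\to\HH_c(M)$ is a continuous homomorphism. For the arcs $\alpha_i(t)=(t,y_i)$ $(t\in I)$, we have $\theta(\phi)\alpha_i=\alpha_i\phi_i$.

Let $w$ be a Whitney map, that is, a continuous, strictly monotone real function on the non-empty compact subsets of $M$ which vanishes on singletons. Define $\ell_i(h)\in\HH_+(I)$ by
$$\ell_i(h)(t)=w\big(h\alpha_i([0,t])\big)\big/w\big(h\alpha_i(I)\big).$$
The formula $\mu(h)=(\ell_i(\id)^{-1}\ell_i(h))_{i\in\IN}$ defines a map $\mu:\HH_c(M)\to\Gamma$ with $\mu(h\theta(\phi))=\mu(h)\phi$. Hence $h\mapsto(h\theta(\mu(h))^{-1},\mu(h))$ is a homeomorphism onto $\mu^{-1}(\id)\times\Gamma$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm_homeo}]
By Lemmas~\ref{lem_Hret} and \ref{lem_Hfac} and Theorem~\ref{thm_factor}\,(2), the group $\HH_c(M)$ is an $E$-manifold. Since it is separable, Theorem~\ref{thm_class}\,(1) embeds it openly into $E\approx l_2\times\IR^\infty$.
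\end{proof}

\end{document}
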